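# Infinitely many imaginary quadratic fields with 2-class tower of length exactly three

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an imaginary quadratic field with 2-class tower $k=k_0\subseteq k_1\subseteq\cdots$. Put $\Omega=\bigcup k_i$ and $G=\mathrm{Gal}(\Omega/k)$. We write $h_2$ for the 2-class number and $[2,4]$ for $\mathbb Z/2\times\mathbb Z/4$. We also put $g^t=t^{-1}gt$ and $[g,t]=g^{-1}g^t$.

### Previous results

Bush [B], using the method of Boston and Leedham-Green [BL], showed by machine computation that $\mathbb Q(\sqrt{-445})$, $\mathbb Q(\sqrt{-1015})$ and $\mathbb Q(\sqrt{-1595})$ have 2-class towers of length 3. In each case he reduced $G$ to two candidates, which Steurer [Ste] studied further without separating them.

More fields with finite towers of length 3 were found by Boston and Nover [BN], Nover [N] and Mayer [Ma], and for 3-class towers by Bush and Mayer [BM]. These results rest on class field data computed one field at a time. The infinite families with finite tower in [BLS1, BLS2] have length 2. Mizusawa [Mi] found a family of Galois groups of derived length 3 in a different setting, that of 2-extensions of $\mathbb Q$ with restricted ramification.

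To my knowledge, it was not known that infinitely many quadratic fields have a finite 2-class tower of length greater than 2.

### New results

**Theorem 1.**

(a) The number of imaginary quadratic fields with $|\mathrm{disc}\,k|\le X$, 2-class rank 2 and 2-class tower of length exactly 3 is
$$\asymp \frac{X(\log\log X)^2}{\log X}.$$
These fields therefore form a positive proportion of all imaginary quadratic fields of 2-class rank 2.

(b) Among these fields the exponent of $\mathrm{Gal}(k_2/k_1)$ is unbounded. So infinitely many finite groups of derived length 3 occur as $G$.

(c) For $k=\mathbb Q(\sqrt{-445})$, and for $k=\mathbb Q(\sqrt{-17p})$ with infinitely many primes $p$, the group $G$ is the following group of order 256:
$$\langle x,u\mid u^4=1,\ u^{x^2}=u^{-1},\ [u,u^x]=x^{-4}\rangle .$$
This is the candidate $r=1$ of [B, §3.2].

Theorem 1 comes from a general criterion. Let $d_1,d_2>0>d_3$ be prime discriminants belonging to distinct primes $p_1,p_2,q$. Put
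$$k=\mathbb Q(\sqrt{d_1d_2d_3}),\qquad F=\mathbb Q(\sqrt{d_1d_2}),\qquad h=h_2(F)=2^n.$$
Let $E$ be the Hilbert 2-class field of $F$. Then $D=\mathrm{Gal}(E/\mathbb Q)$ is dihedral of order $2h\ge4$. Call $(d_1,d_2,d_3)$ **admissible** if the following hold.

- **(H1)** The fundamental unit of $F$ has norm $-1$.
- **(H2)** Exactly four primes $\mathfrak Q$ of $E$ lie over $q$.
- **(H3)** If $\eta$ is a unit of $E$ that is negative at exactly one real place, then the Hilbert symbol $(\eta,d_3)_{\mathfrak Q}$ is $-1$ for exactly three of these primes.

We will see that $\eta$ exists and that its choice does not matter. For odd $q$, the symbol in (H3) is the quadratic residue symbol of $\eta$ modulo $\mathfrak Q$.

By (H2), a decomposition group of $q$ is cyclic of index 4 in $D$. There are two possibilities.

- **Rotation type:** $(d_1/q)=(d_2/q)=1$.
- **Reflection type:** $h=4$ and exactly one of these Kronecker symbols is $-1$. We then number so that $(d_1/q)=-1$.

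**Theorem 2.** Let $(d_1,d_2,d_3)$ be admissible. Then $\Omega$ is the Hilbert 2-class field of $kE$, so the tower is finite.

(a) In reflection type the length is exactly 3, and $\mathrm{Gal}(k_3/k_2)\cong[2^{s-1},2^s]$ for some $s\geq1$.

(b) In rotation type the length is 2 if $h\le4$ and 3 if $h\ge8$. In the latter case $\mathrm{Gal}(k_3/k_2)$ has rank at most 2 and exponent exactly $h/4$.

**Theorem 3.** Let $(d_1,d_2,d_3)$ be admissible of reflection type, with $h_2(\mathbb Q(\sqrt{d_2d_3}))=4$. Then, for some $m\ge2$ and some sign,
$$G\cong G_m^{\pm}=\langle x,u\mid u^4=1,\ u^{x^2}=u^{-1},\ [u,u^x]=x^{\pm2^m}\rangle .$$
The three layers of the tower have groups $[2,2^m]$, $[2,2,4]$ and $[2]$. If $d_3=-4$, then $G\cong G_2^-$. Otherwise $m\ge3$.

Bush's three fields satisfy the hypotheses of Theorem 3, as we check by hand in §8. No proof below uses a computer.

I do not determine the sign when $m\geq 3$. Bush's fourth field $\mathbb Q(\sqrt{-2379})$, whose tower has length 2, fails (H1) and is not treated.

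The method is to work in $\mathrm{Gal}(\Omega/\mathbb Q)$ with inertia generators, as Fröhlich and Koch did, and to use the fact that complex conjugations have order 2. The resulting abelian subgroup of rank 3 is analogous to those found by Mizusawa and Ozaki [MO] over cyclotomic $\mathbb Z_2$-extensions.

## 2. The unit condition

Assume (H1). The narrow 2-class group of $F$ is cyclic and equals the ordinary one. A pro-2 group with cyclic abelianization is cyclic. So $E$ is the maximal 2-extension of $F$ unramified at all finite primes, and $E$ has odd narrow class number.

In a totally real field of odd narrow class number, the signature map on units modulo squares is bijective. So for each real place $v$ there is a unit $\eta_v$, unique up to squares, that is negative exactly at $v$. In $E$ we choose the $\eta_v$ to be conjugate. Taking norms shows that every subfield of $E$ has units of all signatures.

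**Lemma 4.** Let $R$ be totally real with odd narrow class number, and let $\mathfrak q\mid q$ be unramified over $\mathbb Q$. There is a unique quadratic extension $R(\sqrt\theta)$ such that

$(*)$ $R(\sqrt\theta)/R$ is unramified at all finite primes other than $\mathfrak q$, and $R(\sqrt{d_3\theta})/R$ is unramified at $\mathfrak q$.

It is ramified at $\mathfrak q$, and $\mathrm{sgn}_v\theta=(\eta_v,d_3)_{\mathfrak q}$ for every real place $v$.

*Proof.* Let $S$ be the set of $v$ with $(\eta_v,d_3)_{\mathfrak q}=-1$. Consider the character
$$t\mapsto(t_{\mathfrak q},d_3)_{\mathfrak q}\prod_{v\in S}\mathrm{sgn}(t_v)$$
of the unit idèles. It kills squares and every $\eta_v$, hence all global units. Since the class number is odd, it extends to a quadratic idèle class character. This character defines the required extension. The product of two such characters is unramified at all finite primes, hence trivial. ∎

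For $E$, the matrix of symbols $(\eta_v,d_3)_{\mathfrak Q}$ is invariant under $D$, which is transitive on rows and on columns. So every row and every column has the same proportion of entries $-1$. Given (H2), condition (H3) says that this proportion is $3/4$.

**Lemma 5.** Assume (H1). Suppose that the decomposition field $K$ of a prime $\mathfrak Q\mid q$ of $E$ is quartic, and let $\mathfrak q$ be the prime of $K$ below $\mathfrak Q$. Either of the following conditions implies admissibility.

(a) Of four units of $K$, each negative at a different single real place, exactly three have $(\,\cdot\,,d_3)_{\mathfrak q}=-1$.

(b) Some $\theta\in K$ satisfies $(*)$ over $K$ and is negative at exactly three real places.

*Proof.* Condition (H2) is clear. For (a), the four units are, up to squares, the norms $N_{E/K}\eta_v$, and $(\eta_v,d_3)_{\mathfrak Q}=(N_{E/K}\eta_v,d_3)_{\mathfrak q}$. For (b), $E(\sqrt\theta)$ is the extension of Lemma 4 for $\mathfrak Q$. In both cases three quarters of the symbols at $\mathfrak Q$ equal $-1$. ∎

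## 3. Finiteness

We write $\Phi$ for the Frattini subgroup.

**Lemma 6.** Let $N$ be a pro-2 group containing involutions $a_1,\dots,a_4$ that form a basis of $N/\Phi(N)$. Suppose that each coset $a_1a_ia_j\Phi(N)$, for $2\le i<j\le4$, contains an involution. Let $A$ be the kernel of the character sending every $a_i$ to $-1$. Then $A$ is abelian of rank 3, $a_1$ inverts $A$, and $\Phi(N)=A^2$.

*Proof.* Put $a=a_1$. The group $A$ is generated by the elements $g_i=aa_i$ for $i=2,3,4$, and $a$ inverts each $g_i$. So $N/\Phi(A)$ is elementary abelian. Hence $\Phi(N)=\Phi(A)$, and $A$ has rank 3.

It remains to prove that $A'=1$. For this we may factor out $(A')^2[A',A]$. Then $A'$ is central in $A$, is killed by 2, and is centralized by $a$.

For $g\in A$ put $f(g)=(ag)^2=g^ag\in A'$. Then
$$f(gg')=f(g)f(g')[g,g'].$$
The subgroup $\Phi(A)$ is central in $A$, and $f$ is trivial on squares and on $A'$. So $f(g)$ depends only on $g\Phi(A)$.

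We have $f(g_i)=1$. Since $ag_ig_j\equiv a_1a_ia_j$, the hypothesis gives $f(g_ig_j)=1$. Therefore $[g_i,g_j]=1$. ∎

From now until the end of §6 the triple is admissible. Put
$$\Gamma=\mathrm{Gal}(\Omega/\mathbb Q),\qquad N=\mathrm{Gal}(\Omega/E),\qquad A=N\cap G=\mathrm{Gal}(\Omega/kE).$$
Here $E\subset\Omega$ because $kE/kF$ and $kF/k$ are unramified. Note that $kE=E(\sqrt{d_3})$.

The inertia groups of $p_1,p_2,q$ in $\Gamma$ have order 2 and are not contained in $G$. Those of $p_1$ and $p_2$ inject into $D$. So the only finite primes ramified in $\Omega/E$ are the four primes $\mathfrak Q_i$ over $q$. Choose an inertia generator $a_i$ over each $\mathfrak Q_i$. Since $E$ has odd narrow class number, the $a_i$ generate $N/\Phi(N)$.

Let $E(\sqrt{\theta_i})$ be the extension of Lemma 4 for $\mathfrak Q_i$. It becomes unramified over $kE$, so it lies in $\Omega$. The element $a_j$ moves $\sqrt{\theta_i}$ exactly when $i=j$. Hence the $a_i$ form a basis of $N/\Phi(N)$.

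By the sign formula in Lemma 4, a complex conjugation over $v$ is congruent modulo $\Phi(N)$ to the product of those $a_i$ with $(\eta_v,d_3)_{\mathfrak Q_i}=-1$. By (H3) this product has three factors. Since $D$ permutes the $\mathfrak Q_i$ transitively, every product of three occurs.

Lemma 6 now shows that **$A$ is abelian of rank 3**. Thus $\Omega$ is the Hilbert 2-class field of $kE$, and $G$ is finite. Since $G/A\cong D$, the tower has length at most 3. Moreover, $A/A^2$ is the even-weight submodule of the permutation module $N/\Phi(N)=\mathbb F_2^4$.

**Notation.** Let $a=a_1$, and let $b$ and $c$ be inertia generators for $p_2$ and $p_1$ respectively. By genus theory, $a,b,c$ generate $\Gamma$. Hence
$$G=\langle x,y\rangle,\qquad x=ab,\quad y=bc,\quad xy=ac.$$
The image of $y$ generates $\mathrm{Gal}(E/F)$, and both $x^2$ and $(xy)^2$ lie in $A$.

In reflection type we choose $c$ so that its image generates the decomposition group of $\mathfrak Q_1$ in $D$. This is possible because $(d_1/q)=-1$ and $(d_2/q)=1$.

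When $A$ is written additively, $B,C,Y$ denote conjugation by $b,c,y$.

## 4. Capitulation and class numbers

Put $\iota=2$ if $d_3=-4$, and $\iota=1$ otherwise. For $R\subseteq E$ put $\hat R=R(\sqrt{d_3})$.

If $\xi$ is a unit of $\hat R$, then $\xi\bar\xi$ is a totally positive unit of $R$, hence a square $\rho^2$. Then $\xi/\rho$ is a root of unity. So the unit groups satisfy
$$U_{\hat R}=\mu_{\hat R}\,U_R. \tag{1}$$
Because $q$ is unramified in $E$, the 2-part of $\mu_{\hat R}$ has order $2\iota$.

Let $E_j\subseteq E$ be the extension of $F$ of degree $2^j$. Put
$$M_j=\mathrm{Gal}(\Omega/\hat E_j)=\langle y^{2^j},A\rangle,\qquad W_j=M_j'=(Y^{2^j}-1)A.$$

**Lemma 7.** For $0\le j<n$, the transfer $M_j/M_j'\to A$ has kernel of order $2^{n-j}\iota$.

*Proof.* By Artin reciprocity this kernel is the capitulation kernel of $\hat E/\hat E_j$. For an everywhere unramified cyclic extension $L'/L$, the capitulation kernel has order $[L':L]\,(U_L:N U_{L'})$.

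Apply this formula first to $E/E_j$. The whole 2-class group of $E_j$ capitulates, and it has order $2^{n-j}$. So every unit of $E_j$ is the norm of a unit of $E$. By (1), the unit norm index for $\hat E/\hat E_j$ is then $\iota$, because the norm of $\sqrt{-1}$ is $\pm1$. ∎

**Lemma 8.** For $2\le j\le n$, the index $(W_{j-1}:W_j)$ is a square greater than 1.

*Proof.* If $M_{n-1}$ were abelian, its transfer to $A$ would be squaring. The kernel would then have order at least 8, since $A$ has rank 3. This contradicts Lemma 7. So $W_{n-1}\neq0$, and hence $W_{j-1}\ne0$. The operator $Y^{2^{j-1}}+1$ is nilpotent on $A$ and maps $W_{j-1}$ onto $W_j$. So the index exceeds 1.

For $R\subseteq E$ put $\lambda(R)=h_2(\hat R)/h_2(R)$. We have $h_2(\hat E_j)=2^{n-j}(A:W_j)$ and $h_2(E_j)=2^{n-j}$. Therefore
$$(W_{j-1}:W_j)=\lambda(E_j)/\lambda(E_{j-1}).$$

Let $\chi$ be the character of $\mathbb Q(\sqrt{d_3})$. By (1), the analytic class number formula reads
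$$h(\hat R)/h(R)=|\mu_{\hat R}|\,2^{-[R:\mathbb Q]}\,L\big(0,\chi\otimes\mathrm{Ind}_R^{\mathbb Q}1\big).$$

Let $K_j$ be the subfield of $E_j$ fixed by $c$. An irreducible representation of $\mathrm{Gal}(E_j/\mathbb Q)$ that is nontrivial on $\mathrm{Gal}(E_j/E_{j-1})$ has dimension 2, and $c$ fixes exactly a line in it. Thus
$$\mathrm{Ind}_{E_j}^{\mathbb Q}1-\mathrm{Ind}_{E_{j-1}}^{\mathbb Q}1=2\big(\mathrm{Ind}_{K_j}^{\mathbb Q}1-\mathrm{Ind}_{K_{j-1}}^{\mathbb Q}1\big).$$
It follows that $\lambda(E_j)/\lambda(E_{j-1})=\big(\lambda(K_j)/\lambda(K_{j-1})\big)^2$. ∎

## 5. Proof of Theorem 2

Write $A$ additively, and put $W=W_1=(Y^2-1)A$ and $v=x^2$. The quotient $G'/(G'\cap A)\cong D'$ is cyclic, generated by an element that acts on $A$ as $Y^2$. Hence
$$G''=(Y^2-1)(G'\cap A). \tag{2}$$

### Reflection type

Here $y$ permutes the $\mathfrak Q_i$ cyclically. Since $b=cy^{-1}$ and $c$ fixes $\mathfrak Q_1$, the class of $v=a\,a^b$ in $\mathbb F_2^4$ is the sum of two consecutive basis vectors. This class generates the even-weight submodule. By Nakayama's lemma,
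$$A=\mathbb Z_2[Y]\,v. \tag{3}$$

Since $Y^4=1$, the module $W$ is cyclic over $\mathbb Z_2[Y]/(Y^2+1)=\mathbb Z_2[i]$. By Lemma 8 it has order $4^s$ with $s\ge1$. So $W\cong\mathbb Z_2[i]/(1+i)^{2s}$.

If $A\subseteq G'$, then $G/G'$ has order 4. By Taussky's theorem $G$ then has a cyclic subgroup of index 2, which is impossible since $A$ has rank 3. So $G'\cap A$ is a proper submodule of $A$, and
$$(Y-1)A\subseteq G'\cap A\subseteq(2,Y-1)A.$$
By (2),
$$G''=(i-1)W\cong\mathbb Z_2[i]/(1+i)^{2s-1}\cong[2^{s-1},2^s].$$
This proves (a).

### Rotation type

The group $G$ is nonabelian, since it has two generators and a subgroup of rank 3. If $h=2$, then $G'\subseteq A$ and the length is 2. So let $h\geq4$.

*The structure of $W$.* The module $\mathbb F_2^4$ is now the regular module of $D/\langle y^2\rangle$. Put $v'=(ac)^2$. The classes of $v$, $v'$ and $(1-B)v'$ are $1+b$, $1+c$ and $(1+b)(1+c)$, so these three elements generate $A$. We also have
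$$Bv=-v,\qquad Cv'=-v',\qquad (1-C)v\equiv(1-B)v' \pmod{2A}.$$
Hence there are integers $\alpha,\beta,\delta$ with
$$e:=(1-C)v-2\beta v'=2\alpha v+(1+2\delta)(1-B)v'.$$
Both $B$ and $C$ negate $e$, so $Ye=e$. The class of $e$ is the all-ones vector.

Put $A_1=\mathbb Ze+2A$. Then $A/A_1$ has basis $v,v'$ and trivial $\Gamma$-action, and $(Y^2-1)A_1=2W$. So $W$ has two generators, and $Y$ acts trivially on $W/2W$.

Lift the action of $Y$ on $W$ to a matrix over $\mathbb Z_2$ congruent to 1 modulo 2. Its square is congruent to 1 modulo 4. So the operator $\prod_{j=1}^{n-1}(1+Y^{2^j})$ lifts to $2^{n-1}$ times an invertible matrix. This operator kills $W$, because $Y^h=1$. Hence $2^{n-1}W=0$.

Lemma 8 gives $|W|\ge4^{n-1}$. Therefore
$$W\cong[2^{n-1},2^{n-1}],$$
and $Y^2-1$ induces an isomorphism $A/A_1\to W/2W$.

*Upper bound for $G''$.* In $G/A_1$ the commutator $g=[x,y]$ is $y^2$ times a central element of order at most 2. It is fixed by $y$ and inverted by $x$, so it generates $(G/A_1)'$. The group $\langle g\rangle$ meets $A/A_1$ in the subgroup generated by $g^{h/2}=y^h$.

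Both $b$ and $c$ invert $y^h$, so the class of $y^h$ in $\mathbb F_2^4$ is $D$-invariant. Thus $y^h\in A_1$, and so $G'\cap A\subseteq A_1$. By (2), $G''\subseteq2W$.

*Lower bound for $G''$.* The element $xy=ac$ acts on $A$ as $-C$. So $G'\cap A$ contains
$$(1+C)v=2(v-\beta v')-e.$$
The image of this element under $Y^2-1$ has order $2^{n-2}$. Hence $G''$ has rank at most 2 and exponent exactly $h/4$. This proves (b). ∎

## 6. Proof of Theorem 3

Write $A$ multiplicatively, and put $Z=A^2=\Phi(N)$. By (3), $Z$ is the normal closure of $x^4$ in $G$.

We use two classical facts.

- The prime of $F'=\mathbb Q(\sqrt{d_2d_3})$ over $q$ has order 2 in the class group, since $q$ is not the norm of an integer of $F'$.
- The prime of $F$ over $p_1$ has order 2 in the class group. Indeed, the two ramified primes generate the 2-torsion of the narrow class group, and by (H1) their product is narrowly principal.

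Note also that a decomposition group in $\Gamma$ centralizes its inertia group of order 2.

**Step 1: $Z$ is also the normal closure of $(xy)^2$.**

By the choice of $c$, the decomposition group belonging to $a$ is $\langle a,ct\rangle$ for some $t\in A$.

Let $E'\subset\Omega$ be the Hilbert 2-class field of $F'$. In the dihedral group $\mathrm{Gal}(E'/\mathbb Q)$ of order 8, the element $c$ becomes trivial and $A$ maps onto the centre $\langle x^2\rangle$. By the first fact, the decomposition group has image of order 4. So $t$ has nontrivial image. Hence $t\notin(2,Y-1)A$, and $t$ generates the module $A$.

Now $a=a^{ct}=(a(ac)^2)^t=a(ac)^2t^2$. So $(xy)^2=t^{-2}$, which generates the module $Z$.

**Step 2: $Z=\langle x^4\rangle$ is central in $G$.**

Put $J=[Z,G]$. The commutator induces a bilinear map
$$Z/Z^2J\ \times\ G/\Phi(G)\longrightarrow J/J^2[J,G]$$
whose image generates the target. The first factor is generated by $x^4$, and also by $(xy)^2$. So $x$ and $xy$ both pair trivially with it. These two elements generate $G$. Hence $J=J^2[J,G]$, and so $J=1$.

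**Step 3: $y^4\in Z$.**

By the second fact, the decomposition group belonging to $c$ maps onto $\langle c,y^2\rangle\subset D$. So $c$ commutes with $y^2t'$ for some $t'\in N$. This gives $y^4=t'^{\,c}\,t'^{-1}$.

Since $c$ fixes $\mathfrak Q_1$, the class of $y^4$ in $\mathbb F_2^4$ has first coordinate 0. This class is fixed by $y$, which permutes the coordinates transitively. So the class is zero.

**Step 4: the presentation.**

By Steps 1 and 2, $(xy)^2$ is an odd power of $x^4$. Multiply $y$ by a suitable element of $Z$, so that $(xy)^2=x^4$. Put
$$u=x^{-1}y,\qquad u_1=u^x,\qquad \kappa=[u,u_1].$$
The relation $(x^2u)^2=x^4$ says that $u^{x^2}=u^{-1}$. The image of $u$ in $D$ is that of $c$, so $u^2\in A$. Thus $x^2$ both inverts and centralizes $u^2$, which gives $u^4=1$. Next,
$$y^4=(xu)^4=x^4u_1^{-1}u^{-1}u_1u=x^4\kappa^{-1}. \tag{4}$$
So $\kappa\in Z$ by Step 3, and $\kappa^4=[u^4,u_1]=1$.

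The subgroup $P=\langle u,u_1\rangle$ is normal and consists of the elements $u^iu_1^j\kappa^l$. We have $|G/Z|=|D|\,|A/A^2|=64$. This forces
$$G/Z\cong(\mathbb Z/4)^2\rtimes\mathbb Z/4,\qquad P\cap\langle x\rangle=\langle\kappa\rangle.$$
The relations give $G'=\langle u^2,u^{-1}u_1,\kappa\rangle$ and $G''=\langle\kappa^2\rangle$. By Theorem 2(a), $\kappa$ has order 4.

Put $|Z|=2^m$. Then $m\ge2$, $\kappa=x^{\pm2^m}$ and $|G|=2^{m+6}$. We read off
$$G/G'\cong[2,2^m],\qquad G'/G''\cong[2,2,4],\qquad G''\cong[2].$$

In the abstract group $G_m^\pm$, the element $x^4$ is central. So $\langle u,u^x\rangle$ is normal, of order at most 64 and index at most $2^m$. Hence the surjection $G_m^\pm\to G$ is an isomorphism.

**Step 5: the sign.**

The group $M_0$ is generated by $y$ and $x^2$. The successive conjugates of $x^2$ under $y$ are
$$x^2,\qquad x^2u^2,\qquad x^2u^2u_1^2\kappa^2,\qquad x^2u_1^2.$$
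Hence $M_0'=\langle u^2,u_1^2,\kappa^2\rangle$ has order 8, and $|M_0/M_0'|=2^{m+2}$.

The transfer to $A$ sends $y$ to $y^4$. It sends $x^2$ to the product of the four conjugates, which is $x^8\kappa^2=y^8$. So its image is $\langle y^4\rangle$. By Lemma 7 and (4), the element $x^4\kappa^{-1}$ has order $2^m/\iota$.

In $G_m^{\pm}$ with $m\ge3$ this element has order $2^m$. In $G_2^+$ it has order 1, and in $G_2^-$ it has order 2. So $\iota=1$ forces $m\ge3$, and $\iota=2$ forces $G\cong G_2^-$. ∎

## 7. Existence and counting

We use Scholz's theorem [Sch]. Let $p,\ell\equiv1\pmod 4$ be primes with $(p/\ell)=1$, and let $F=\mathbb Q(\sqrt{p\ell})$.

- If $(p/\ell)_4\ne(\ell/p)_4$, then $h=2$.
- If both quartic symbols are $-1$, then $h=4$ and (H1) holds.

### Varying $q$

**Proposition 9.** Fix $d_1,d_2$ satisfying (H1). The primes $q\equiv3\pmod4$ for which $(d_1,d_2,-q)$ is admissible of rotation type have positive density. If $h=4$, those giving reflection type (up to renumbering) have density $1/8$ among all primes. Both sets are defined by Frobenius classes in the field $\tilde E$ generated over $E$ by all the $\sqrt{\eta_v}$.

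*Proof.* The field $\tilde E$ is Galois over $\mathbb Q$, and $\mathrm{Gal}(\tilde E/E)=\{\pm1\}^{2h}$.

Let $\bar g\in D$ generate a subgroup of index 4. It permutes the $\eta_v$ in four cycles. A lift $g$ acts on the $\sqrt{\eta_v}$ as a signed permutation, so each cycle has a product of signs. As $g$ runs over the lifts, these four products take each value in $\{\pm1\}^4$ equally often.

Suppose $g$ is the Frobenius of a prime over $\mathfrak Q\mid q$. Then $\eta_v$ is a square modulo $\mathfrak Q$ exactly when its cycle has sign $+1$. So for exactly one quarter of the lifts, three quarters of the $\eta_v$ are nonsquares. By the symmetry of rows and columns, this means that $\eta$ is a nonsquare at exactly three of the four primes over $q$. In that case $(-1/q)=(N\eta/q)=-1$, so $-q$ is a prime discriminant and (H3) holds.

For rotation type, take $\bar g$ to generate the commutator subgroup of $D$. For reflection type, $\bar g$ is any of the four reflections in the group of order 8. Now apply Chebotarev's theorem. ∎

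**Lemma 10.** Fix $n_0$. For every large $T$ there is an odd prime $r(T)$ with the following property. Let $L/\mathbb Q$ be Galois of degree at most $n_0$, unramified at $r(T)$, with $|\mathrm{disc}\,L|\le T$. Then for $z\ge\exp((\log T)^3)$, every conjugacy class is the Frobenius class of $\gg_{n_0}z/\log z$ primes in $(z/2,z]$.

*Proof.* In this range, the effective Chebotarev theorem [LO, Theorem 1.3] counts primes up to $z$ with error
$$O\big(z^{\beta}+z\exp(-c\sqrt{\log z})\big).$$
Here $\beta$ is a possible simple real zero of $\zeta_L$ near 1. By Stark [Sta, Theorem 3], $\beta$ is a zero of the $L$-function of a quadratic subfield of $L$.

By Page's theorem, at most one primitive real character of conductor at most $T$ has a real zero exceeding $1-c'/\log T$. For large $T$ its conductor is neither 4 nor 8. Let $r(T)$ be an odd prime factor of that conductor, or 3 if there is no such character. Then $z^\beta\le z\exp(-c'(\log z)^{2/3})$, and the lemma follows. ∎

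**Proof of Theorem 1(a).** By genus theory and Landau's count of integers with three prime factors, the number of all fields of 2-class rank 2 is $O(X(\log\log X)^2/\log X)$. It remains to prove the lower bound.

Put $\Lambda=\log X$, $T_1=\exp(\Lambda^{1/30})$ and $T_2=\exp(\Lambda^{1/4})$. We choose primes $p$ and $\ell$ different from $r(T_1)$ and $r(T_2)$, and then a prime $q$.

*Choice of $p$.* Take $p\equiv1\pmod4$ with $p\le\exp(\Lambda^{1/40})$. The sum of $1/p$ over these primes is $\gg\log\Lambda$.

*Choice of $\ell$.* Let $L_p$ be the compositum of $\mathbb Q(i,\sqrt[4]p)$ and the quartic subfield of $\mathbb Q(\zeta_p)$. It has degree 16, and $\log|\mathrm{disc}\,L_p|\ll\log p$. The conditions
$$\ell\equiv1\pmod 4,\qquad(p/\ell)=1,\qquad(p/\ell)_4=(\ell/p)_4=-1$$
define a Frobenius class in $L_p$. Apply Lemma 10 with $T_1$. It shows that the sum of $1/\ell$ over such $\ell$ between $\exp(\Lambda^{1/10})$ and $\exp(\Lambda^{1/5})$ is $\gg\log\Lambda$.

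*Choice of $q$.* For each such pair, $F=\mathbb Q(\sqrt{p\ell})$ has $h=4$ and satisfies (H1). The field $\tilde E$ has degree $2^{11}$ and is unramified at the primes not dividing $2p\ell$. So $\log|\mathrm{disc}\,\tilde E|\ll\Lambda^{1/5}$. Proposition 9 and Lemma 10 with $T_2$ give $\gg X/(p\ell\Lambda)$ primes $q\in(X/(2p\ell),X/(p\ell)]$ for which the triple is admissible of reflection type.

Since $p<\ell<q$, the resulting fields are distinct. Each has tower length 3 by Theorem 2(a). Summing over $p$ and $\ell$ gives $\gg X(\log\Lambda)^2/\Lambda$ fields. ∎

### Varying $p_1$

**Proposition 11.** Let $\ell\equiv1\pmod4$ be prime, and let $d_3<0$ be a prime discriminant with $(\ell/q)=1$. Then $(p,\ell,d_3)$ is admissible of reflection type for infinitely many primes $p$.

*Proof.* The field $R=\mathbb Q(\sqrt\ell)$ has odd narrow class number, and $q$ splits in it as $\mathfrak q\mathfrak q'$. Let $L=R(\sqrt e)$ be the extension of Lemma 4 for $\mathfrak q$. The product of the two signs of $e$ is $(-1,d_3)_q=-1$. So $L$ has exactly two real places.

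Choose an integer $\Pi\in L$, prime to $2\ell q$, that generates a prime ideal of prime norm $p$ and satisfies the following conditions.

1. $\Pi$ is negative at both real places.
2. $\Pi\equiv1\pmod4$, and $\Pi$ is a square in the completion over $\mathfrak q$.
3. $\pi=N_{L/R}\Pi$ is a nonsquare in the completions at $\mathfrak q'$ and at $(\sqrt\ell)$.

These conditions are compatible. The extension $L/R$ is unramified at $\mathfrak q'$ and at $(\sqrt\ell)$, so the local norms there are surjective on units. When $q=2$, the norm at $\mathfrak q'$ is also surjective on units congruent to 1 modulo 4. Every ray class contains infinitely many primes of degree one, so infinitely many $p$ arise.

*The field $K=R(\sqrt\pi)$.* This field is totally real, and $K/R$ is ramified only at $(\pi)$. Hence $p\equiv1\pmod4$, and the normal closure of $K$ is an unramified quartic extension of $F=\mathbb Q(\sqrt{p\ell})$. So $4\mid h$.

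We have $p\equiv\pi^2\pmod{\sqrt\ell}$, so $(p/\ell)=1$ and $(p/\ell)_4=-1$. Scholz's theorem now gives $h=4$ and (H1).

By conditions 2 and 3, $(p/q)=-1$ and $\mathfrak q$ splits in $K$. So $K$ is the decomposition field of each prime of $E$ over $\mathfrak q$.

*The element $\theta$.* Let $\Pi'$ be the conjugate of $\Pi$ over $R$, and put
$$\theta=\Pi+\Pi'+2\sqrt\pi=(\sqrt\Pi+\sqrt{\Pi'})^2\in K.$$
The field $L(\sqrt\Pi,\sqrt{\Pi'})$ contains $K(\sqrt\theta)$. Over $R$ it is unramified at all finite primes other than $\mathfrak q$ and $(\pi)$, and its ramification index at $(\pi)$ is 2. So $K(\sqrt\theta)/K$ is unramified at every finite prime not over $\mathfrak q$.

Over $\mathfrak q$, write $\Pi=\omega^2$ with $\omega\in R_{\mathfrak q}(\sqrt e)$. At the two primes of $K$ over $\mathfrak q$, the element $\theta$ equals $(\omega+\omega')^2$ and $(\omega-\omega')^2$ respectively. The first is a square, and the second is $e$ times a square. Thus $\theta$ satisfies $(*)$ at the second prime.

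Over the real place where $e>0$, both values of $\theta$ are negative, by condition 1. Over the other place their product $(\Pi-\Pi')^2$ is negative, so exactly one of them is negative. Lemma 5(b) now applies. ∎

**Proof of Theorem 1(b).** For each $t\ge2$, Dominguez, Miller and Wong [DMW, Theorem 1.1 and §2] construct primes $\ell\equiv1$ and $q\equiv3\pmod4$ such that $\mathbb Q(\sqrt{-\ell q})$ has cyclic 2-class group of order $2^t$. By the Rédei–Reichardt criterion, $(\ell/q)=1$.

Choose $p$ by Proposition 11. Then $k=\mathbb Q(\sqrt{-p\ell q})$ has tower length 3. The Hilbert 2-class field of $\mathbb Q(\sqrt{-\ell q})$ lies in $\Omega$ and does not contain $k$. So $G$ maps onto a dihedral group of order $2^{t+1}$. Hence $G'/G''$ has exponent at least $2^{t-1}$. ∎

## 8. Bush's fields

We check that Theorem 3 applies to the three triples below. In each row, $K=\mathbb Q(\xi)$ for a root $\xi$ of the polynomial shown.

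| $k$ | $(d_1,d_2,d_3)$ | polynomial | class number of $\mathbb Q(\sqrt{d_2d_3})$ |
|---|---|---|---|
| $\mathbb Q(\sqrt{-1595})$ | $(29,5,-11)$ | $X^4-X^3-3X^2+X+1$ | 4 |
| $\mathbb Q(\sqrt{-1015})$ | $(5,29,-7)$ | $X^4-X^3-5X^2-X+1$ | 4 |
| $\mathbb Q(\sqrt{-445})$ | $(5,89,-4)$ | $X^4-X^3-20X^2-X+1$ | 12 |

In each row $(d_1/d_2)_4=(d_2/d_1)_4=-1$, so $h=4$ and (H1) holds. Also $(d_1/q)=-1$ and $(d_2/q)=1$.

Put $s=\xi-\xi^{-1}$ in the first row and $s=\xi+\xi^{-1}$ in the other two. Then $s^2-s$ equals $1$, $7$ and $22$ respectively. So $K$ is a totally real quadratic extension of $\mathbb Q(s)=\mathbb Q(\sqrt{d_2})$. The discriminant of $\xi$ over $\mathbb Q(s)$ has norm $29$, $5$ and $2^6\cdot5$ respectively. We show below that 2 is unramified in the third row.

Thus $K/\mathbb Q(s)$ is ramified only at a prime of norm $d_1$, and so $K\subset E$. Since $(d_1/q)=-1$, the field $K$ is the decomposition field over any degree-one prime of $K$ dividing $q$.

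**The field $\mathbb Q(\sqrt{-1595})$.** The roots are approximately $-1.36,\,-0.48,\,0.74,\,2.10$. The units
$$\xi+1,\qquad\xi(\xi+1),\qquad\xi(\xi-1),\qquad1-\xi$$
are negative at exactly the first, second, third and fourth root respectively. Modulo $(11,\xi+2)$ they are $-1,2,6,3$. Exactly three of these are nonsquares, so Lemma 5(a) applies.

**The field $\mathbb Q(\sqrt{-1015})$.** The roots are approximately $-1.55,\,-0.65,\,0.35,\,2.84$. The corresponding units are
$$\xi+1,\qquad\xi(\xi+1),\qquad\xi^2-\xi-1,\qquad-\xi(\xi^2-\xi-1).$$
Modulo $(7,\xi-3)$ they are $4,5,5,6$. Again exactly three are nonsquares.

**The field $\mathbb Q(\sqrt{-445})$.** Put $\theta=-(\xi+1)$. It has norm $-16$ and exactly three negative conjugates, and it satisfies
$$\theta^2+(s+2)\theta+(s+2)=0.$$
The two values of $s$ in $\mathbb Z_2$ are congruent to $-45$ and $46$ modulo 128.

- At the first value, $\xi^2+\xi+1\equiv0\pmod4$. So this prime is inert in $K$, and $\theta\equiv\xi^2\pmod4$. Hence $K(\sqrt\theta)/K$ is unramified there.
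- At the second value, $s+2=16j$ with $j\equiv3\pmod8$. The element $t=\theta/4$ satisfies $t^2+4jt+j=0$. Since $4j^2-j\equiv1\pmod8$, this equation has two roots in $\mathbb Z_2$, so the prime splits. The product of the roots is $j$. So one root is $1$ and the other is $-1$ modulo 4.

Hence $\theta$ satisfies $(*)$ with $d_3=-4$ at a degree-one prime over 2, and Lemma 5(b) applies.

**Proof of Theorem 1(c).** Theorem 3 gives $G\cong G_2^-$ for $\mathbb Q(\sqrt{-445})$. The field $\mathbb Q(\sqrt{-17})$ has class number 4. So Proposition 11 with $\ell=17$ and $d_3=-4$ gives the same group for infinitely many fields $\mathbb Q(\sqrt{-17p})$.

Finally we compare with Bush's two candidates. An element of $G_2^-$ whose image in $G/G'$ has order 4 is conjugate modulo $Z$ to $x^{\pm1}$ or $y^{\pm1}$. Since $Z$ is central of order 4, its fourth power is $x^{\pm4}$ or $y^{\pm4}=x^8$. So its fourth power is nontrivial.

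In Bush's candidate $r=0$, the generator $x_1$ has order 4 both in the group and in its abelianization. That candidate is therefore excluded, and $G$ is the candidate $r=1$. ∎

## References

[B] M. R. Bush, Computation of Galois groups associated to the 2-class towers of some quadratic fields, J. Number Theory 100 (2003). Numbering as in arXiv:math/0110343.

[BL] N. Boston and C. Leedham-Green, Explicit computation of Galois $p$-groups unramified at $p$, J. Algebra 256 (2002).

[BLS1] E. Benjamin, F. Lemmermeyer and C. Snyder, Imaginary quadratic fields $k$ with $\mathrm{Cl}_2(k)\simeq(2,2^m)$ and rank $\mathrm{Cl}_2(k^1)=2$, arXiv:math/0003244.

[BLS2] E. Benjamin, F. Lemmermeyer and C. Snyder, Imaginary quadratic fields with $\mathrm{Cl}_2(k)\simeq(2,2,2)$, arXiv:math/0207307.

[BM] M. R. Bush and D. C. Mayer, 3-class field towers of exact length 3, arXiv:1312.0251.

[BN] N. Boston and H. Nover, Computing pro-$p$ Galois groups, ANTS VII, Springer, 2006.

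[DMW] C. Dominguez, S. J. Miller and S. Wong, Quadratic fields with cyclic 2-class groups, J. Number Theory 133 (2013); arXiv:1211.2605.

[LO] J. C. Lagarias and A. M. Odlyzko, Effective versions of the Chebotarev density theorem, in *Algebraic Number Fields*, Academic Press, 1977.

[Ma] D. C. Mayer, The strategy of pattern recognition via Artin transfers applied to finite towers of 2-class fields, arXiv:1906.00416.

[Mi] Y. Mizusawa, On certain 2-extensions of $\mathbb Q$ unramified at 2 and $\infty$, Osaka J. Math. 53 (2016).

[MO] Y. Mizusawa and M. Ozaki, Abelian 2-class field towers over the cyclotomic $\mathbb Z_2$-extensions of imaginary quadratic fields, Math. Ann. 347 (2010).

[N] H. Nover, Computation of Galois groups associated to the 2-class towers of some imaginary quadratic fields with 2-class group $C_2\times C_2\times C_2$, J. Number Theory 129 (2009).

[Sch] A. Scholz, Über die Lösbarkeit der Gleichung $t^2-Du^2=-4$, Math. Z. 39 (1935).

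[Sta] H. M. Stark, Some effective cases of the Brauer–Siegel theorem, Invent. Math. 23 (1974).

[Ste] A. Steurer, On the Galois groups of the 2-class towers of some imaginary quadratic fields, J. Number Theory (2007).
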